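\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tran}{^{\mathsf{T}}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[The exact condition for Dini type estimates]
{On the exact condition for Dini type estimates for linear parabolic operators}
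\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded measurable coefficients for which a parabolic system in non-divergence form satisfies a Schauder estimate with a given Dini modulus. The condition is that their space-time means oscillate in $x$ with that modulus. For symmetric systems in divergence form, within a class that contains $\mathsf{VMO_x}$, the necessary and sufficient condition involves only the divergence of the coefficients, and it yields continuous differentiability up to the boundary. Both conditions allow cancellation in time, so the coefficients may be nowhere continuous at every time. Under the first condition we also prove the continuity of adjoint solutions and, for scalar equations, a Harnack inequality for them and two-sided Gaussian bounds.
\end{abstract}
\maketitle

\section{Introduction}
A question of Yanyan Li \cite{Li} on the $C^1$ regularity of solutions to elliptic systems led to the theory of equations whose coefficients have Dini mean oscillation \cite{DK17,DEK18}. Its parabolic form is due to Dong, Escauriaza, and Kim \cite{DEK}. They assumed Dini mean oscillation in the space variables and proved the continuity of $Du$, $D^2u$, and $u$ for operators in divergence, non-divergence, and double divergence form, respectively. Behind this line of work is the problem of finding the least that has to be asked of the coefficients. In this paper we give a condition for Dini type estimates that is necessary as well as sufficient.

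We consider the operators
\begin{equation}\label{operators}
Pu=\partial_tu-D_i(A^{ij}D_ju),\quad
\cP u=\partial_tu-A^{ij}D_{ij}u,\quad
\cP^*u=-\partial_tu-D_{ij}\bigl((A^{ij})\tran u\bigr),
\end{equation}
acting on functions with values in $\bR^N$. Here $n,N\ge1$, and $\bA=(A^{ij})_{i,j=1}^n$ consists of measurable $N\times N$ matrices on $\bR^{n+1}$. For some $\lambda\in(0,1]$ they satisfy the Legendre--Hadamard condition
\begin{equation}\label{LH}
A^{ij}\xi_i\xi_j\,\vartheta\cdot\vartheta\ge\lambda\abs{\xi}^2\abs{\vartheta}^2,\qquad \abs{A^{ij}}\le\lambda^{-1},\qquad \forall\xi\in\bR^n,\ \forall\vartheta\in\bR^N.
\end{equation}
For $\cP$ and $\cP^*$ we assume, as we may, that $A^{ij}=A^{ji}$.

By a \emph{Dini modulus} we mean a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$, constant on $[1,\infty)$, such that $r^{-\beta}\omega(r)$ is nonincreasing for some $\beta\in(0,1)$ and
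\[
I(r):=\int_0^r\frac{\omega(\rho)}{\rho}\,d\rho<\infty.
\]
The condition involving $\beta$ is harmless: a positive nondecreasing Dini function $\omega_0$ on $(0,1]$ is majorized by the Dini modulus $\sup_{R\ge1}R^{-\beta}\omega_0(\min(Rr,1))$. We fix a Dini modulus $\omega$ throughout.

Let $\cT_r$ be the set of smooth scalar functions $\phi$ that are supported in a cylinder $C_r(X)=(t-r^2,t+r^2)\times B_r(x)$ and satisfy $\abs{\partial_t^kD^m\phi}\le r^{-2k-m}$ for $k+m\le3$. For a bounded function $a$ and a bounded field $\vec g=(g^1,\dots,g^n)$ on $\bR^{n+1}$, we define the \emph{weak oscillation in $x$} and the \emph{flux} by
\begin{equation}\label{moduli}
\sigma_a(r):=\sup_{\phi\in\cT_r}\frac1{r^{n+1}}\Abs{\int a\,D\phi\,dx\,dt},\qquad
\theta_{\vec g}(r):=\sup_{\phi\in\cT_r}\frac1{r^{n+1}}\Abs{\int g^iD_i\phi\,dx\,dt}.
\end{equation}
The functions $a$ and $g^i$ may be vector or matrix valued. We let $\theta_{\bA}$ be the sum of the fluxes of the columns $(A^{1j},\dots,A^{nj})$ and the rows $(A^{i1},\dots,A^{in})$. Thus $\sigma_{\bA}$ measures the distribution $D\bA$, whereas $\theta_{\bA}$ sees only $D_iA^{ij}$ and $D_jA^{ij}$. Since $D\phi(t,\cdot)$ has mean zero for each $t$,
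\begin{equation}\label{compare}
\theta_{\bA}(r)\lesssim\sigma_{\bA}(r)\lesssim\omega^{\mathsf x}_{\bA}(r):=\sup_{(t,x)}\fint_{t-r^2}^{t}\fint_{B_r(x)}\Abs{\bA(s,y)-\fint_{B_r(x)}\bA(s,\cdot)}dy\,ds.
\end{equation}
The class $\mathsf{DMO_x}$ of \cite{DEK} is defined by a Dini condition on $\omega_{\bA}^{\mathsf x}$, and $\mathsf{VMO_x}$ by $\omega_{\bA}^{\mathsf x}(0+)=0$. In \eqref{moduli} the absolute value stands outside all the integrals.

We measure the regularity of solutions by the distance to affine functions. In this paper an \emph{affine function} is affine in $x$ and independent of $t$. For a bounded continuous function $u$ on the closure of $\cQ=(a,b)\times\Omega$, set $C_r^-(X)=(t-r^2,t]\times B_r(x)$ and
\[
e(u;X,r):=\frac1r\,\inf_{\ell\text{ affine}}\ \sup_{C_r^-(X)\cap\overline\cQ}\abs{u-\ell},\qquad
[u]_{\omega;\cQ}:=\sup_{X\in\overline\cQ,\ 0<r\le1}\frac{e(u;X,r)}{\omega(r)}.
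\]
The space $\Lambda_\omega(\cQ)$ has the norm $\norm{u}_{L^\infty(\cQ)}+[u]_{\omega;\cQ}$. If $u\in\Lambda_\omega$, then $Du$ is continuous with modulus $I$ and $\abs{u(t,x)-u(s,x)}=o(\abs{t-s}^{1/2})$; see Lemma~\ref{lem:camp}. Hence $\Lambda_\omega$ is contained in the space $\mathring C^{1/2,1}$ of \cite{DEK}. For $\omega(r)=r^\alpha$ it is the usual space $C^{(1+\alpha)/2,1+\alpha}$.

We now state the results. The remaining notation is explained in Section~\ref{sec2}, and inequalities between moduli are understood on $(0,1]$.

\begin{theorem}\label{thm-d}
Let $\Omega$ be a bounded domain with $C^{1,\omega}$ boundary and $\Omega_T=(0,T)\times\Omega$. Assume \eqref{LH} and
\begin{equation}\label{Hd}
\theta_{\bA}\le K\omega,\qquad\lim_{r\to0}\sigma_{\bA}(r)=0.
\end{equation}
Let $\vec g$ and $f$ be bounded on $\bR^{n+1}$ with $\theta_{\vec g}\le M\omega$ and $\abs f\le M$. Then the problem
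\[
Pu=\dv\vec g+f\ \text{ in }\ \Omega_T,\qquad u=0\ \text{ on }\ \partial_p^-\Omega_T
\]
has a unique weak solution, and $\norm{u}_{\Lambda_\omega(\Omega_T)}\le CM$. In particular, $Du$ is continuous in $\overline{\Omega_T}$.
\end{theorem}

\begin{theorem}\label{thm-nd}
Assume \eqref{LH} and
\begin{equation}\label{Hnd}
\sigma_{\bA}\le K\omega.
\end{equation}
Let $g$ be bounded with $\sigma_g\le M\omega$, and let $u\in W^{1,2}_1(C_4^-)$ satisfy $\cP u=g$ in $C_4^-$. Then
\[
\norm{Du}_{\Lambda_\omega(C_1^-)}\le C\bigl(\norm{Du}_{L^1(C_4^-)}+M\bigr).
\]
In particular, $D^2u$ is continuous and $\partial_tu$ is bounded in $\overline{C_1^-}$.
\end{theorem}

\begin{theorem}\label{thm-adj}
Assume \eqref{LH} and \eqref{Hnd}. Let $\mathbf g=(g^{ij})$ satisfy $\abs{\mathbf g}\le M$ and $\sigma_{\mathbf g}\le M\omega$. Let $u\in L^p(C_4^+)$, $p>1$, satisfy $\cP^*u=D_{ij}g^{ij}$ in $C_4^+$. Then $u$ is continuous in $\overline{C_1^+}$, and for distinct $X,Y\in C_1^+$,
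\[
\abs{u(X)}+\frac{\abs{u(X)-u(Y)}}{I(\abs{X-Y})}\le C\bigl(\norm u_{L^1(C_4^+)}+M\bigr).
\]
\end{theorem}

In Theorems~\ref{thm-d} and \ref{thm-nd} the solution has the same modulus $\omega$ as the coefficients. Since nothing is lost, an exact converse is possible.

\begin{definition}
We call $P$ \emph{$\omega$-regular} if there is a constant $C_0$ with the following property. For every $s\in\bR$ and $\varphi\in C_c^\infty(\bR^n)$, the equation $Pu=0$ has a solution in $S=(s,s+1)\times\bR^n$ with $u(s,\cdot)=\varphi$ and $\norm u_{\Lambda_\omega(S)}\le C_0\norm\varphi_{C^3}$. We call $\cP$ \emph{$\omega$-regular} if the corresponding problem for $\cP$ has a solution $u\in W^{1,2}_\infty(S)$ with $\norm{Du}_{\Lambda_\omega(S)}\le C_0\norm\varphi_{C^3}$.
\end{definition}

\begin{theorem}\label{thm-iff}
Let $\bA$ be measurable and satisfy \eqref{LH}.
\begin{enumerate}[(a)]
\item The operator $\cP$ is $\omega$-regular if and only if $\sigma_{\bA}\lesssim\omega$.
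\item Suppose that $A^{ji}=A^{ij}$ for all $i,j$, or that $A^{ji}=(A^{ij})\tran$ for all $i,j$. If $P$ is $\omega$-regular, then $\theta_{\bA}\lesssim\omega$. The converse holds whenever $\sigma_{\bA}(0+)=0$.
\end{enumerate}
\end{theorem}

By \eqref{compare}, part (b) is an equivalence for all symmetric $\mathsf{VMO_x}$ coefficients. It is also an equivalence for all measurable isotropic coefficients $A^{ij}=a\delta^{ij}$, because then $\theta_{\bA}\simeq\sigma_{\bA}$.

\begin{theorem}\label{thm-gauss}
Let $N=1$ and assume \eqref{LH} and \eqref{Hnd}.
\begin{enumerate}[(a)]
\item For $\varphi\in C_c^\infty(\bR^n)$, the $W^{1,2}_\infty$ solution of $\cP u=0$, $u(s,\cdot)=\varphi$, is given by $u(t,x)=\int G(t,x,s,y)\varphi(y)\,dy$, where for $0<t-s\le4$
\[
\frac{C^{-1}}{(t-s)^{n/2}}\,e^{-C\frac{\abs{x-y}^2}{t-s}}\le G(t,x,s,y)\le\frac{C}{(t-s)^{n/2}}\,e^{-\frac{\abs{x-y}^2}{C(t-s)}}.
\]
\item Let $0<r\le1$ and $p>1$. If $v\in L^p(C_{2r}^+(X))$ is nonnegative and $\cP^*v=0$ in $C_{2r}^+(X)$, then
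\[
\sup_{(t+2r^2,t+3r^2)\times B_r(x)}v\le C\inf_{(t,t+r^2)\times B_r(x)}v.
\]
\end{enumerate}
\end{theorem}

Condition \eqref{Hnd} says nothing about the individual functions $\bA(t,\cdot)$. In Section~\ref{sec:ex} we show that \emph{every} measurable $\bA_0(x)$ satisfying \eqref{LH} satisfies \eqref{Hnd} once it is translated along a fixed continuous curve.

The coefficients therefore need not be close, in any $L^p$ norm, to coefficients independent of $x$, and the perturbation argument of \cite{DEK} is not available. We use instead the blow-up method of Simon \cite{Si}. Along a blow-up sequence the coefficients converge only weakly, and the gradients of the solutions need not stay bounded. To pass to the limit we move the derivative onto the coefficients, as in compensated compactness \cite{Mu}. The resulting error is a sum over scales of the flux of $\bA$ times the excess $e$ of the solution (Lemma~\ref{lem:key}). For the estimates we use this with the flux summable and the excess bounded. For the converse we use it with the excess summable and the flux bounded.

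\begin{remark}
Schauder estimates for coefficients that are measurable in $t$ and H\"older continuous in $x$ go back to Brandt \cite{Br}; see \cite{DZ} for systems and \cite{CR} for Zygmund spaces. For $\mathsf{DMO_x}$ coefficients, the Harnack inequality and the Gaussian bounds of \cite{DEK} were developed further in \cite{DKL22,GK,KLS,DKL26}. In all these works the leading coefficients belong to $\mathsf{VMO_x}$, which \eqref{Hnd} does not imply. For elliptic equations, continuity of the coefficients does not ensure a bounded gradient \cite{JMV}, and Maz'ya and McOwen \cite{MM} exploited cancellation under a square Dini condition on the modulus of continuity. Theorem~\ref{thm-d} imposes no rate on that modulus, even for coefficients independent of $t$.
\end{remark}

\begin{remark}
Theorem~\ref{thm-iff} characterizes the estimate in $\Lambda_\omega$, and not the bare continuity of $Du$ or $D^2u$. Our hypotheses cover those $\mathsf{DMO_x}$ coefficients for which $\omega^{\mathsf x}_{\bA}$ has a nondecreasing Dini majorant; such a majorant is not required in \cite{DEK}. We do not treat lower order terms, or boundary estimates for $\cP$ and $\cP^*$.
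\end{remark}

Section~\ref{sec2} contains the notation and the preliminary lemmas. The interior estimates, including Theorems~\ref{thm-nd} and \ref{thm-adj}, are proved in Section~\ref{sec:int}, and Theorem~\ref{thm-d} in Section~\ref{sec:bdry}. We prove Theorem~\ref{thm-iff} in Section~\ref{sec:conv}. Theorem~\ref{thm-gauss} and the examples are in Section~\ref{sec:further}.

\section{Notation and preliminaries}\label{sec2}
\subsection{Basic notation}
We write $X=(t,x)$, $Y=(s,y)$, and $\abs{X-Y}=\max(\abs{t-s}^{1/2},\abs{x-y})$. We set $C_r^+(X)=[t,t+r^2)\times B_r(x)$ and omit the center of a cylinder when it is the origin. The set $\partial_p^-\Omega_T$ is the union of the bottom and the lateral boundary of $\Omega_T$. A $C^{1,\omega}$ boundary is a $C^1$ boundary whose unit normal has modulus of continuity $\lesssim\omega$. The symbol $D$ always refers to $x$, repeated indices are summed, and equations hold in the sense of distributions.

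Under \eqref{Hd} we fix a nondecreasing $\sigma\ge\sigma_{\bA}$ with $\sigma(0+)=0$. Constants $C$, and those implicit in $\lesssim$, may depend on $n$, $N$, $\lambda$, $\omega$, $K$, $\sigma$, and on $\Omega$ and $T$ where these occur. We shall often use that
\begin{equation}\label{omega}
r\lesssim\omega(r)\le\sum_{l\ge0}\omega(2^{-l}r)\lesssim I(r),\qquad 0<r\le1.
\end{equation}
The flux of $\vec g(r^2t,rx)$ at radius $\rho$ is $\theta_{\vec g}(r\rho)$, and likewise for the weak oscillation. Hence \eqref{LH}, \eqref{Hd}, and \eqref{Hnd} are preserved, with the same constants, by translations and by parabolic dilations with $r\le1$. They are also preserved by convolution with a probability density, and by passing to the adjoint operator and reversing time.

\subsection{Function spaces}
We write $u\in W^{1,2}_p$ if $u,Du,D^2u,\partial_tu\in L^p$. The space $C^{1/2,1}$ consists of the bounded functions that are Lipschitz with respect to $\abs{X-Y}$. A weak solution in Theorem~\ref{thm-d} is a solution $u\in L^2(0,T;H^1_0(\Omega))$ with $\partial_tu\in L^2(0,T;H^{-1}(\Omega))$ and $u(0,\cdot)=0$.

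\begin{lemma}\label{lem:camp}
Let $\cQ=(a,b)\times\Omega$, where $-\infty\le a<b$ and $\Omega$ is $\bR^n$ or a bounded Lipschitz domain. If $u\in\Lambda_\omega(\cQ)$, then $u$ is differentiable in $x$ and
\[
\abs{Du(X)-Du(Y)}+\frac{\abs{u(t,x)-u(s,x)}}{\abs{t-s}^{1/2}}\lesssim\norm u_{\Lambda_\omega(\cQ)}\,I(\abs{X-Y}).
\]
Moreover, for every $\varepsilon>0$,
\begin{equation}\label{interp}
\norm u_{C^{1/2,1}(\cQ)}\le\varepsilon[u]_{\omega;\cQ}+C_\varepsilon\norm u_{L^\infty(\cQ)}.
\end{equation}
The constants do not depend on $a$ and $b$.
\end{lemma}
\begin{proof}
Let $q(X,r)$ be the gradient of an affine function that attains $e(u;X,r)$. For $r\le1$ the set $\Omega\cap B_r(x)$ contains a ball of radius comparable to $r$. Therefore $\abs{q(X,r)}\lesssim r^{-1}\norm u_{L^\infty}$, and
\begin{equation}\label{slopes}
\abs{q(X,r)-q(Y,\rho)}\lesssim e(u;X,r)\quad\text{if }\ C_\rho^-(Y)\subset C_r^-(X),\ \ \rho\ge r/2.
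\end{equation}
Summing over dyadic radii, we see that $q(X,r)$ converges as $r\to0$, that the limit is $Du(X)$, and that $\abs{Du(X)-q(X,r)}\lesssim[u]_{\omega;\cQ}I(r)$. Together with \eqref{slopes} this gives the modulus of $Du$. Since affine functions do not depend on $t$, we also have $\abs{u(t,x)-u(s,x)}\le2r\,e(u;X,r)$ for $0\le t-s<r^2$.

It follows that difference quotients over distances less than $r\le1$ are bounded by $C[u]_{\omega;\cQ}I(r)+Cr^{-1}\norm u_{L^\infty}$. The others are bounded by $2r^{-1}\norm u_{L^\infty}$. Taking $r$ small gives \eqref{interp}.
\end{proof}

We shall also use \eqref{slopes} when the excess is merely bounded. If $\abs u\le b$ near $X$ and $e(u;X,\rho)\le b$ for all $\rho\le\rho_0$, it gives $\abs{q(X,\rho)}\le C_{\rho_0}b(1+\abs{\log\rho})$, and so
\begin{equation}\label{zyg}
\operatorname*{osc}_{C_\rho^-(X)\cap\overline\cQ}u\le C_{\rho_0}\,b\,\rho^{3/4},\qquad\rho\le\rho_0\le 1.
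\end{equation}
Here ``near $X$'' means in $C_{\rho_0}^-(X)\cap\overline\cQ$.

\subsection{Preliminary lemmas}
Suppose that $w$ is smooth, that $\abs{\partial_t^kD^mw}\le b\rho^{-2k-m}$ for $k+m\le3$, and that its support is covered by $L$ cylinders of radius $\rho$. A partition of unity shows that
\begin{equation}\label{pair}
\Abs{\int g^iD_iw}\lesssim bL\rho^{n+1}\theta_{\vec g}(\rho).
\end{equation}

\begin{lemma}\label{lem:mult}
Let $\vec g$ be bounded with $\theta_{\vec g}\le M\omega$. Then, for $w\in C^{1/2,1}(\bR^{n+1})$ and $s\in\bR$,
\[
\theta_{\vec gw}\lesssim\bigl(M+\norm{\vec g}_{L^\infty}\bigr)\norm w_{C^{1/2,1}}\,\omega,\qquad
\theta_{\vec g1_{\{t>s\}}}\lesssim M\omega.
\]
The same statements hold for the weak oscillation of a bounded function.
\end{lemma}
\begin{proof}
Let $\phi\in\cT_r$ be supported in $C_r(X)$. For the first inequality, write $w=w(X)+(w-w(X))$ and use $r\lesssim\omega(r)$.

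For the second, take a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. With $\tau=(t-s)/r^2$, put $\chi_0=\chi(\tau)$ and $\chi_l=\chi(4^l\tau)-\chi(4^{l-1}\tau)$ for $l\ge1$, so that $\sum_l\chi_l=1_{\{t>s\}}$. We apply \eqref{pair} to $\chi_l\phi$ with $\rho=2^{-l}r$, $b\lesssim1$, and $L\lesssim2^{ln}$. This gives $\theta_{\vec g1_{\{t>s\}}}(r)\lesssim\sum_l2^{-l}\theta_{\vec g}(2^{-l}r)\lesssim M\omega(r)$.

Finally, $\sigma_a$ is comparable to the sum of the fluxes of the fields $a\vec e_1,\dots,a\vec e_n$.
\end{proof}

The next lemma is used in both directions of Theorem~\ref{thm-iff}. It rests on the usual dyadic pairing between Besov spaces of orders $1$ and $-1$.

\begin{lemma}\label{lem:key}
Let $\bA$ be bounded and let $\phi\in\cT_r$ be supported in $C_r(X_0)$. Let $v$ be continuous in $C_{2r}(X_0)$ with $Dv\in L^1$ and $\abs v\le br$ there. Assume that $e(v;Y,\rho)\le E(\rho)\le b$ whenever $\rho\le r$ and $C_\rho^-(Y)\subset C_{2r}(X_0)$. Then
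\[
\frac1{r^{n+1}}\Abs{\int A^{ij}D_jv\,D_i\phi+\int A^{ij}v\,D_{ij}\phi}
\le C(n,N)\sum_{l\ge0}\theta_{\bA}(2^{-l}r)\bigl(E(2^{-l}r)+2^{-l/2}b\bigr).
\]
\end{lemma}
\begin{proof}
By scaling we take $r=1$ and $X_0=0$. The two integrals add up to $\sum_i\int A^{ij}D_j(vD_i\phi)$. We fix $i$ and put $\psi=D_i\phi$ and $w=v\psi$, extended by zero. We claim that
\begin{equation}\label{excessw}
e(w;Y,\rho)\lesssim E(\rho)+b\rho^{1/2},\qquad Y\in\bR^{n+1},\ \ 0<\rho\le1.
\end{equation}
This is clear if $\rho>1/8$ or if $C_\rho^-(Y)$ does not meet $C_1$. Otherwise $C_{1/8}^-(Y)\subset C_2$, and we write
\[
w=\psi(Y)v+v(Y)\bigl(\psi-\psi(Y)\bigr)+\bigl(v-v(Y)\bigr)\bigl(\psi-\psi(Y)\bigr).
\]
The three terms have excess at most $E(\rho)$, $Cb\rho$, and $Cb\rho^{3/4}$, the last by \eqref{zyg}. This proves \eqref{excessw}.

Let $\zeta\in C_c^\infty((0,1)\times B_1)$ be even in $x$ with integral one, and let $\zeta_\rho=\rho^{-n-2}\zeta(t/\rho^2,x/\rho)$. For $\rho=2^{-l}$ put $w_l=w*(\zeta_{\rho/2}-\zeta_\rho)$. Convolution with $\zeta_{\rho/2}-\zeta_\rho$ annihilates affine functions, so \eqref{excessw} gives
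\[
\abs{\partial_t^kD^mw_l}\lesssim\bigl(E(\rho)+b\rho^{1/2}\bigr)\rho^{1-2k-m},\qquad k+m\le3.
\]
Since $w_l$ is supported in $C_2$, we can use \eqref{pair} with $L\lesssim\rho^{-n-2}$ for the $i$th row of $\bA$. We get
\[
\Abs{\int A^{ij}D_jw_l}\lesssim\theta_{\bA}(\rho)\bigl(E(\rho)+b\rho^{1/2}\bigr),\qquad
\Abs{\int A^{ij}D_j(w*\zeta_1)}\lesssim b\,\theta_{\bA}(1).
\]
As $Dw=D(w*\zeta_1)+\sum_{l\ge0}Dw_l$ in $L^1$, the lemma follows.
\end{proof}

We need one known estimate. Let $\bar\bA=\bar\bA(t)$ satisfy \eqref{LH}, and let $H$ be $\bR^n$ or a half-space with $0\in\partial H$. Put $Q_R=C_R^-\cap(\bR\times H)$. Suppose that $v,Dv\in L^2(Q_{2R})$, that $\partial_tv=\bar A^{ij}D_{ij}v$ in $Q_{2R}$, and that $v=0$ for $x\in\partial H$. Then, for every $\mu\in(0,1)$,
\begin{equation}\label{frozen}
R\norm{Dv}_{L^\infty(Q_R)}+R^{1+\mu}[Dv]_{C^{\mu/2,\mu}(Q_R)}\le C_\mu\norm v_{L^\infty(Q_{2R})}.
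\end{equation}
This follows from the $W^{1,2}_p$ estimates for systems in \cite{DK11} and the Sobolev embedding; compare \cite[Lemma~4.3]{DEK}.

\begin{lemma}\label{lem:liou}
Let $\bar\bA=\bar\bA(t)$ satisfy \eqref{LH}, and let $H$ be $\bR^n$ or a half-space. Let $v$ be locally of class $C^{3/8,3/4}$ on $(-\infty,0]\times\overline H$, with
\[
\partial_tv=\bar A^{ij}D_{ij}v\ \text{ in }\ (-\infty,0)\times H,\qquad\abs{v(X)}\le C(1+\abs X)^{1+\beta}.
\]
If $H$ is a half-space, assume that $v$ agrees with an affine function on $(-\infty,0]\times\partial H$. Then $v$ is affine.
\end{lemma}
\begin{proof}
In the half-space case we may assume that $0\in\partial H$ and that $v$ vanishes on $\partial H$. We apply the interior case of \eqref{frozen} to the mollifications of $v$ in $x$, minus constants. It shows that $Dv$ is locally bounded in the interior, and that $\abs{Dv}\le C\operatorname{dist}(x,\partial H)^{-1/4}$ on bounded sets near $\partial H$. Thus $Dv\in L^2(Q_R)$ for all $R$. Now take $\mu\in(\beta,1)$ in \eqref{frozen} and let $R\to\infty$. We find that $Dv$ is constant, and then $\partial_tv=0$.
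\end{proof}

\section{Interior estimates}\label{sec:int}
We first prove two theorems for systems in divergence form. Theorems~\ref{thm-nd} and \ref{thm-adj} will be reduced to them. In both, $\bA$ satisfies \eqref{LH} and \eqref{Hd}, and $\vec g$, $f$, $M$ are as in Theorem~\ref{thm-d}.

\begin{theorem}\label{thm:cauchy}
The equation $Pu=\dv\vec g+f$ has a solution $u\in C^{1/2,1}((0,T)\times\bR^n)$ with $u(0,\cdot)=0$. Every such solution satisfies $\norm u_{\Lambda_\omega((0,T)\times\bR^n)}\le CM$.
\end{theorem}

\begin{theorem}\label{thm:int}
If $u,Du\in L^1(C_4^-)$ and $Pu=\dv\vec g+f$ in $C_4^-$, then
\[
\norm u_{\Lambda_\omega(C_1^-)}\le C\bigl(\norm u_{L^1(C_4^-)}+M\bigr).
\]
\end{theorem}

\subsection{An a priori estimate}
\begin{proposition}\label{prop:apriori}
Let $\cQ=(-\infty,\tau)\times\bR^n$, and let $u\in C^{1/2,1}(\cQ)$ satisfy $Pu=\dv\vec g+f$ in $\cQ$. Then
\begin{equation}\label{apriori}
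[u]_{\omega;\cQ}\le C\bigl(\norm u_{C^{1/2,1}(\cQ)}+M\bigr),
\end{equation}
where $C$ does not depend on $\tau$.
\end{proposition}
\begin{proof}
We may take $\tau=0$. It suffices to prove \eqref{apriori} with $\max(\omega,\delta)$ in place of $\omega$ on the left, uniformly in $\delta>0$. That seminorm is finite, because $e(u;X,r)\le\norm u_{C^{1/2,1}}$.

Suppose the estimate fails. Then there are coefficients $\bA_k$ satisfying the hypotheses with the same $\lambda$, $K$, $\sigma$, moduli $\omega_k=\max(\omega,\delta_k)$, and solutions $u_k$ with data $\vec g_k$, $f_k$, $M_k$, such that
\[
[u_k]_{\omega_k;\cQ}=1,\qquad\varepsilon_k:=\norm{u_k}_{C^{1/2,1}(\cQ)}+M_k\to0.
\]

\emph{Step 1: rescaling.}
Choose $X_k=(t_k,x_k)$ and $r_k\le1$ with $e(u_k;X_k,r_k)\ge m_k/2$, where $m_k=\omega_k(r_k)$. Then $\omega(r_k)\le m_k\le2\varepsilon_k$, so $r_k\to0$. Let $\ell_k$ be an affine function that attains $e(u_k;X_k,r_k)$. It satisfies $\abs{D\ell_k}\lesssim\varepsilon_k$. For $t\le0$ set
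\[
v_k(t,x)=\frac{(u_k-\ell_k)(t_k+r_k^2t,\,x_k+r_kx)}{r_km_k}.
\]
Since $\omega_k(\rho r_k)\le\max(1,\rho)^\beta m_k$, we have
\begin{equation}\label{vk}
\sup_{C_1^-}\abs{v_k}\le1,\qquad e(v_k;0,1)\ge\tfrac12,\qquad e(v_k;Y,\rho)\le\max(1,\rho)^\beta
\end{equation}
for all $Y$ in the domain of $v_k$ and all $\rho\le1/r_k$. Comparing the best affine approximations on the cylinders $C^-_{2^l}$, as in \eqref{slopes}, we get $\abs{v_k}\lesssim R^{1+\beta}$ in $C_R^-$ for $1\le R\le1/r_k$. By \eqref{zyg}, the $v_k$ are bounded in $C^{3/8,3/4}$ on each bounded set.

Along a subsequence, $v_k\to v$ locally uniformly. The limit has the growth and the regularity required in Lemma~\ref{lem:liou}, and
\begin{equation}\label{nonaffine}
e(v;0,1)\ge\tfrac12.
\end{equation}

\emph{Step 2: the limit equation.}
A tilde will denote composition with $(t,x)\mapsto(t_k+r_k^2t,x_k+r_kx)$. Along a further subsequence, $\tilde\bA_k$ converges weakly$^*$ in $L^\infty$ to some $\bar\bA$, which satisfies \eqref{LH}. Since $\sigma_{\tilde\bA_k}(1)\le\sigma(r_k)\to0$, we have $D\bar\bA=0$. Thus $\bar\bA=\bar\bA(t)$.

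Fix $\rho\le1$ and $\phi\in\cT_\rho$ supported in $C_\rho(Y)$, where the closure of $C_{2\rho}(Y)$ lies in the interior of the domain of $v$. The equation for $u_k$ gives
\begin{equation}\label{weakk}
-\int v_k\,\partial_t\phi+\int\tilde A_k^{ij}D_jv_k\,D_i\phi
=-\frac1{m_k}\int\bigl(\tilde A_k^{ij}D_j\ell_k+\tilde g_k^i\bigr)D_i\phi+\frac{r_k}{m_k}\int\tilde f_k\,\phi.
\end{equation}
The vectors $D_j\ell_k$ are constant. By the bounds on the fluxes of $\vec g_k$ and of the columns of $\bA_k$, and by \eqref{omega}, the right-hand side is bounded by
\[
C\varepsilon_k\,\frac{\omega(r_k)+r_k}{m_k}\le C\varepsilon_k.
\]
On the left we use Lemma~\ref{lem:key}. By \eqref{vk} it applies with $E\equiv1$ and with $b$ independent of $k$. Hence
\[
\Abs{\int\tilde A_k^{ij}D_jv_k\,D_i\phi+\int\tilde A_k^{ij}v_k\,D_{ij}\phi}\lesssim b\sum_{l\ge0}\omega(2^{-l}r_k)\lesssim b\,I(r_k)\to0.
\]
The second integral converges to $\int\bar A^{ij}v\,D_{ij}\phi$, because $v_k\to v$ uniformly on the support of $\phi$.

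The functions $\phi$ considered here span all test functions, so \eqref{weakk} yields $\partial_tv=\bar A^{ij}(t)D_{ij}v$. By Lemma~\ref{lem:liou}, $v$ is affine. This contradicts \eqref{nonaffine}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cauchy}}
Let $u\in C^{1/2,1}$ be a solution and extend it by zero to $t<0$. It then solves the equation with the data $\vec g1_{\{t>0\}}$ and $f1_{\{t>0\}}$. Let $\cQ_\tau=(-\infty,\tau)\times\bR^n$ with $\tau\le T$. By Lemma~\ref{lem:mult}, Proposition~\ref{prop:apriori}, and \eqref{interp},
\[
\norm u_{\Lambda_\omega(\cQ_\tau)}\le C\bigl(M+\norm u_{L^\infty(\cQ_\tau)}\bigr)
\le C\bigl(M+\norm u_{L^\infty(\cQ_{\tau-\delta})}+\delta^{1/2}\norm u_{\Lambda_\omega(\cQ_\tau)}\bigr).
\]
We fix $\delta$ so small that the last term is absorbed. Finitely many steps in $\tau$ then give the estimate.

To construct a solution, mollify $\bA$, $\vec g$, and $f$. This preserves the hypotheses. The mollified problems have smooth solutions $u_\epsilon$ with bounded derivatives \cite[Chapter~9]{Fr}, and these obey the estimate just proved. By Lemma~\ref{lem:camp}, $u_\epsilon$ and $Du_\epsilon$ converge locally uniformly along a subsequence. The limit is a solution. \qed

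\subsection{Proof of Theorem~\ref{thm:int}}
After subtracting a solution given by Theorem~\ref{thm:cauchy}, we may assume that $\vec g=0$ and $f=0$. For a smooth cut-off function $\eta$ we then have
\begin{equation}\label{cutoff}
P(\eta u)=D_i\hat g^i+\hat f,\qquad\hat g^i=-A^{ij}u\,D_j\eta,\qquad\hat f=u\,\partial_t\eta-A^{ij}D_ju\,D_i\eta.
\end{equation}

\emph{Step 1.} Suppose that $u\in C^{1/2,1}(C_3^-)$. Take $\eta\in C_c^\infty(C_{3/2})$ equal to one on $C_1$, and continue $u$ to $t>0$ as a constant in time. By Lemma~\ref{lem:mult} and Proposition~\ref{prop:apriori} applied to $\eta u$,
\begin{equation}\label{local}
[u]_{\omega;C_1^-}\lesssim\norm u_{C^{1/2,1}(C_{3/2}^-)}.
\end{equation}
Put $F(X,r)=r^{n+2}\norm u_{L^\infty(C_r^-(X))}+r^{n+3}[u]_{C^{1/2,1}(C_r^-(X))}$. We combine \eqref{local} with \eqref{interp}, interpolate $L^\infty$ between $C^{1/2,1}$ and $L^1$, and rescale. For every $\varepsilon>0$ this gives
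\[
F(Y,\rho)\le\varepsilon F(Y,2\rho)+C_\varepsilon\norm u_{L^1(C_3^-)}\quad\text{if }\ C_{2\rho}^-(Y)\subset C_3^-,\ \ \rho\le1.
\]
Let $\Phi<\infty$ be the supremum of $F(X,r)$ over all $C_{2r}^-(X)\subset C_3^-$. For such a cylinder,
\[
F(X,r)\le C\sup_{Y\in C_r^-(X)}F(Y,r/4)\le C\varepsilon\Phi+C_\varepsilon\norm u_{L^1(C_3^-)}.
\]
Hence $F(0,3/2)\le\Phi\lesssim\norm u_{L^1(C_3^-)}$, and \eqref{local} gives the desired estimate.

\emph{Step 2.} We show that $u\in C^{1/2,1}(C_3^-)$ by duality, in the manner of \cite{Bre}. Take $\eta\in C_c^\infty(C_4)$ equal to one on $C_{7/2}$. Then $\hat{\vec g}$ and $\hat f$ are integrable and vanish outside $U=C_4^-\setminus C_{7/2}^-$.

Let $\vec\psi$ be smooth with compact support in the interior of $C_{13/4}^-$. Let $P^*$ be the formal adjoint of $P$, and let $w$ be the solution of $P^*w=\dv\vec\psi$ in $(-17,1)\times\bR^n$ with $w(1,\cdot)=0$ constructed in Theorem~\ref{thm:cauchy}. It vanishes for $t$ near or above $0$. It is a limit of solutions $w_\epsilon$ for mollified coefficients, and these decay rapidly in $x$.

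For $h\in C_c^\infty((-17,1)\times\bR^n)$, let $z_\epsilon$ solve the mollified equation $P_\epsilon z_\epsilon=h$ with $z_\epsilon(-17,\cdot)=0$. By Theorem~\ref{thm:cauchy},
\[
\Abs{\int w_\epsilon\cdot h}\le\norm{\vec\psi}_{L^1}\norm{Dz_\epsilon}_{L^\infty}\lesssim\norm{\vec\psi}_{L^1}\norm h_{L^\infty}.
\]
Therefore $\norm w_{L^1}\lesssim\norm{\vec\psi}_{L^1}$. We have $P^*w=0$ in a fixed neighborhood of $U$, so Step~1, applied to $P^*$ on small cylinders, gives $\abs w+\abs{Dw}\lesssim\norm{\vec\psi}_{L^1}$ on $U$.

Now test \eqref{cutoff} with a mollification of $w$, and use the equation for $w$ to express its time derivative. Since $Dw$ is bounded and $D(\eta u)\in L^1$, we can pass to the limit and obtain
\[
\Abs{\int D_iu\cdot\psi^i}=\Abs{\int_U\hat f\cdot w-\hat g^i\cdot D_iw}\lesssim\bigl(\norm u_{L^1}+\norm{Du}_{L^1}\bigr)\norm{\vec\psi}_{L^1}.
\]
Thus $Du\in L^\infty(C_{13/4}^-)$. The mollification of $u$ in $x$ at scale $\rho$ then differs from $u$ by $O(\rho)$, and by the equation its time derivative is $O(1/\rho)$. It follows that $u\in C^{1/2,1}(C_3^-)$. \qed

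\subsection{Proof of Theorem~\ref{thm-nd}}
We use the familiar device of differentiating the equation and adding a multiple of the curl. For $v=(v_1,\dots,v_n)$ with $v_k\in\bR^N$, set
\begin{equation}\label{bigP}
(\mathbb Pv)_k=\partial_tv_k-D_k(A^{ij}D_iv_j)-\kappa D_i(D_iv_k-D_kv_i).
\end{equation}
This is a system in divergence form. To check the Legendre--Hadamard condition, let $\abs\xi=1$ and write $v_k=\xi_k\vartheta+v_k^\perp$ with $\vartheta=\xi_jv_j$. The quadratic form of the symbol is
\[
A^{ij}\xi_iv_j\cdot\vartheta+\kappa\abs{v^\perp}^2\ge\lambda\abs\vartheta^2-C\abs\vartheta\abs{v^\perp}+\kappa\abs{v^\perp}^2\ge\tfrac\lambda2\abs v^2
\]
for a large $\kappa=\kappa(n,N,\lambda)$, which we now fix. By \eqref{Hnd}, the weak oscillation of the coefficients of $\mathbb P$ is $\lesssim\omega$, so they satisfy \eqref{Hd}.

If $\cP u=g$, then $v=Du$ satisfies $(\mathbb Pv)_k=D_i(\delta^{ik}g)$, and the flux of the datum is $\lesssim M\omega$. Theorem~\ref{thm:int} gives the result. \qed

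\subsection{Proof of Theorem~\ref{thm-adj}}
After reversing time and transposing the matrices, the equation reads $\partial_tu=D_{ij}(A^{ij}u+g^{ij})$ in $C_4^-$. Put $M'=\norm u_{L^1}+M$. Let $v=(v_1,\dots,v_n)$ be the heat potential that solves
\[
\partial_tv_j-\kappa\Delta v_j=D_i\bigl(1_{C_4^-}(A^{ij}u+g^{ij}-\kappa\delta^{ij}u)\bigr),\qquad v(-16,\cdot)=0.
\]
Then $\norm v_{L^1(C_4^-)}\lesssim M'$. We may assume $p<\infty$, and then $Dv\in L^p$. The function $h=u-\dv v$ satisfies $\partial_th=\kappa\Delta h$ in $C_4^-$. Hence $\norm h_{C^{1/2,1}(C_3^-)}\lesssim\norm u_{L^1}+\norm v_{L^1}\lesssim M'$, and we extend $h$ from $C_3^-$ to $\bR^{n+1}$ with such a bound. In $C_3^-$ we have
\[
\partial_tv_j-D_i(A^{ij}\dv v)-\kappa D_i(D_iv_j-D_jv_i)=D_i\bigl(g^{ij}+(A^{ij}-\kappa\delta^{ij})h\bigr).
\]
As in the previous proof, this system satisfies the Legendre--Hadamard condition and \eqref{Hd}. By Lemma~\ref{lem:mult}, the flux of its datum is $\lesssim M'\omega$. Theorem~\ref{thm:int}, applied on small cylinders, gives $\norm v_{\Lambda_\omega(C_1^-)}\lesssim M'$. Since $u=\dv v+h$, Lemma~\ref{lem:camp} completes the proof. \qed

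\section{Boundary estimates}\label{sec:bdry}
The blow-up argument can be carried out in $\Omega$ itself, without flattening the boundary.

\begin{proposition}\label{prop:bdry}
Under the assumptions of Theorem~\ref{thm-d}, let $\cQ=(-\infty,\tau)\times\Omega$. If $u\in C^{1/2,1}(\cQ)$ satisfies $Pu=\dv\vec g+f$ in $\cQ$ and vanishes for $x\in\partial\Omega$, then \eqref{apriori} holds.
\end{proposition}
\begin{proof}
We follow the proof of Proposition~\ref{prop:apriori} and keep its notation. The functions $v_k$ are now defined on $(-\infty,0]\times\overline{\Omega_k}$, where $\Omega_k=r_k^{-1}(\Omega-x_k)$, and all cylinders are intersected with this set. The bounds of Step~1 remain valid because $\Omega$ is Lipschitz.

Along a subsequence, $\overline{\Omega_k}$ converges locally in the Hausdorff distance to $\overline H$, where $H$ is $\bR^n$ or a half-space and $0\in\overline H$. We extend the $v_k$ across $\partial\Omega_k$, keeping their local H\"older bounds, and pass to a locally uniform limit $v$. Then \eqref{nonaffine} holds relative to $(-\infty,0]\times\overline H$. Step~2 involves only interior cylinders, and it shows that $\partial_tv=\bar A^{ij}(t)D_{ij}v$ in $(-\infty,0)\times H$.

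It remains to identify the boundary values when $H$ is a half-space. On $\partial\Omega_k$ we have $v_k=-L_k$, where
\[
L_k(x)=\frac{\ell_k(x_k+r_kx)}{r_km_k},\qquad\abs{DL_k}\lesssim\frac{\varepsilon_k}{m_k}.
\]
Let $\pi_k$ be the orthogonal projection onto the tangent plane to $\partial\Omega_k$ at a point nearest to the origin. Since $\partial\Omega$ is $C^{1,\omega}$, we have $\abs{x-\pi_kx}\le C_R\,\omega(r_k)\le C_Rm_k$ for $x\in\partial\Omega_k\cap B_R$. Therefore
\[
\abs{v_k(t,x)+L_k(\pi_kx)}\le C_R\,\varepsilon_k,\qquad t\le0,\ \ x\in\partial\Omega_k\cap B_R.
\]
The affine functions $L_k\circ\pi_k$ are thus locally bounded, and a subsequence converges. So $v$ agrees with an affine function on $(-\infty,0]\times\partial H$. By Lemma~\ref{lem:liou}, $v$ is affine, which contradicts \eqref{nonaffine}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm-d}}
Mollify $\bA$, $\vec g$, and $f$. By G\aa rding's inequality the mollified problems have weak solutions. These belong to $C^{1/2,1}(\Omega_T)$ by \cite[Theorem~1.1]{DEK} and its extension to systems stated in the introduction there. We use that result only for smooth coefficients and data in a $C^{1,\mathrm{Dini}}$ domain.

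The proof of Theorem~\ref{thm:cauchy}, with Proposition~\ref{prop:bdry} in place of Proposition~\ref{prop:apriori}, bounds these solutions in $\Lambda_\omega(\Omega_T)$ by $CM$. A subsequence converges to a weak solution with the same bound.

For uniqueness, let $u$ be a weak solution with zero data and let $h$ be bounded. By what we have just proved, $P^*w=h$ has a weak solution that vanishes on the lateral boundary and at $t=T$. Testing the two equations against each other gives $\int u\cdot h=0$. Hence $u=0$. \qed

\section{Necessity of the conditions}\label{sec:conv}
\begin{lemma}\label{lem:conv}
Assume only \eqref{LH}. Let $0<r\le1/4$, $X_0=(t_0,x_0)$, $s=t_0-4r^2$, and $S=(s,s+1)\times\bR^n$. Let $u\in\Lambda_\omega(S)$ solve $Pu=0$, and suppose that $u(s,\cdot)$ agrees with an affine function $\ell$ in $B_1(x_0)$. Then, for every $\phi\in\cT_r$ supported in $C_r(X_0)$,
\[
\frac1{r^{n+1}}\Abs{\int A^{ij}D_j\ell\,D_i\phi}\le C(n,N,\lambda,\omega)\,[u]_{\omega;S}\Bigl(\omega(r)+I(r)\sup_{\rho\le r}\theta_{\bA}(\rho)\Bigr).
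\]
\end{lemma}
\begin{proof}
Put $v=u-\ell$ and $c=[u]_{\omega;S}$. On $[s,s+8r^2]\times B_{3r}(x_0)$ the function $v$ is within $3cr\omega(3r)$ of an affine function. That function does not depend on $t$, and $v$ vanishes at $t=s$. Hence $\abs v\lesssim cr\omega(r)$ in $C_{2r}(X_0)$. The equation gives
\[
\int A^{ij}D_j\ell\,D_i\phi=\int v\,\partial_t\phi+\int A^{ij}v\,D_{ij}\phi-\left(\int A^{ij}D_jv\,D_i\phi+\int A^{ij}v\,D_{ij}\phi\right).
\]
The first two terms are $\lesssim c\,r^{n+1}\omega(r)$. To the term in parentheses we apply Lemma~\ref{lem:key} with $E=c\,\omega$ and $b=Cc\,\omega(r)$, and then we use \eqref{omega}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm-iff}}
\emph{Necessity in} (b). Given $X_0$, an index $j$, and a unit vector $\vartheta$, choose $\varphi\in C_c^\infty(\bR^n)$ equal to $(x-x_0)^j\vartheta$ in $B_1(x_0)$, with $\norm\varphi_{C^3}\le C(n)$. Here $(x-x_0)^j$ is the $j$th coordinate. Lemma~\ref{lem:conv}, applied to the corresponding solutions, bounds the flux of each column of $\bA$. By the symmetry assumption it also bounds the flux of each row.

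Let $\Theta(r)=\sup_{\rho\le r}\theta_{\bA}(\rho)$, which is bounded because $\bA$ is. Since $\omega$, $I$, and $\Theta$ are nondecreasing, we obtain
\begin{equation}\label{absorb}
\Theta(r)\le CC_0\bigl(\omega(r)+I(r)\Theta(r)\bigr),\qquad0<r\le1/4.
\end{equation}
As $I(0+)=0$, the last term is absorbed for small $r$. Hence $\theta_{\bA}\lesssim\omega$.

\emph{Necessity in} (a). Choose $\varphi$ equal to $\frac12(x-x_0)^p(x-x_0)^q\vartheta$ in $B_1(x_0)$, where $1\le p,q\le n$, and let $u$ be the corresponding solution. Then $\mathbb P(Du)=0$, with $\mathbb P$ as in \eqref{bigP}, and $Du(s,\cdot)=D\varphi$ is affine in $B_1(x_0)$. We apply Lemma~\ref{lem:conv} to $\mathbb P$ and $Du$. The constant part of the coefficients of $\mathbb P$ contributes nothing to the integral on the left, which therefore has the components
\[
\int A^{ij}D_{ij}\varphi\,D_k\phi=\int A^{pq}\vartheta\,D_k\phi,\qquad k=1,\dots,n.
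\]
The flux of the coefficients of $\mathbb P$ is $\lesssim\sigma_{\bA}$. So \eqref{absorb} holds for $\Theta(r)=\sup_{\rho\le r}\sigma_{\bA}(\rho)$, and $\sigma_{\bA}\lesssim\omega$.

\emph{Sufficiency.} In (b), we solve $P(u-\varphi)=D_i(A^{ij}D_j\varphi)$ with zero initial value by Theorem~\ref{thm:cauchy}. The flux of the datum is $\lesssim\norm\varphi_{C^2}\,\omega$ by Lemma~\ref{lem:mult}.

In (a), suppose first that $\bA$ is mollified, and let $u$ be the classical solution. Then $v=D(u-\varphi)$ has zero initial value and satisfies $(\mathbb Pv)_k=D_k(A^{ij}D_{ij}\varphi)$. Theorem~\ref{thm:cauchy} and Lemma~\ref{lem:mult} give $\norm{Du}_{\Lambda_\omega}\lesssim\norm\varphi_{C^3}$ on any time interval of fixed length. The equation then bounds $\partial_tu$ and $u$. By Lemma~\ref{lem:camp} we can pass to the limit in the mollification. \qed

\section{Further topics on adjoint solutions and examples}\label{sec:further}
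\subsection{Proof of Theorem~\ref{thm-gauss}}
Once Theorem~\ref{thm-adj} is available, the arguments are close to those known for $\mathsf{DMO_x}$ coefficients. In particular, the use of the Krylov--Safonov inequality and of a convex truncation below parallels \cite{DKL26}.

(a) The solution is unique by the maximum principle, and we have just obtained it as a limit of solutions for mollified coefficients. It therefore suffices to prove the bounds, with uniform constants, for the classical fundamental solution $G(X,Y)$ of a mollified operator.

By the maximum principle, $G\ge0$ and
\[
\int G(X,\tau,z)\,e^{\xi\cdot(z-x)}\,dz\le e^{C\abs\xi^2(t-\tau)},\qquad\xi\in\bR^n,\ \ \tau<t.
\]
Let $r=\frac12\sqrt{t-s}$. Since $G(X,\cdot)$ is an adjoint solution in $C_r^+(Y)$, the rescaled Theorem~\ref{thm-adj} gives
\[
G(X,Y)\lesssim r^{-n-2}\int_{C_r^+(Y)}G(X,\cdot)\lesssim r^{-n}\exp\bigl(C\abs\xi^2r^2+\abs\xi r-\xi\cdot(y-x)\bigr).
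\]
The choice $\xi=c(y-x)/r^2$ with a small $c$ yields the upper bound.

For the lower bound, fix $t'$. Put $V(Y)=\int G(t',x',Y)\,dx'$ for $s<t'$ and $V=1$ for $s\ge t'$. By the upper bound, $V\lesssim1$ for $s>t'-4$. Also, $V$ is an adjoint solution for the coefficients equal to $\bA$ before time $t'$ and to the identity matrix afterwards. These satisfy \eqref{Hnd} by Lemma~\ref{lem:mult}. By Theorem~\ref{thm-adj}, there is a uniform $\delta\in(0,1]$ such that $V\ge1/2$ for $t'-s\le\delta$.

Now take $t'=s+\delta(t-s)/4$. The inequality $V(Y)\ge1/2$ and the upper bound provide a point $x'$ with
\[
\abs{x'-y}\lesssim\sqrt{t-s},\qquad G(t',x',Y)\gtrsim(t-s)^{-n/2}.
\]
We apply the Harnack inequality of Krylov and Safonov \cite{KS} to the nonnegative solution $G(\cdot,Y)$ along a chain of $C(1+\abs{x-x'}^2/(t-s))$ cylinders from $(t',x')$ to $X$. This gives the lower bound.

(b) By scaling and the usual chain argument, it suffices to prove
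\[
\sup_{(2,3)\times B_1}v\lesssim\inf_{(0,1)\times B_1}v
\]
for nonnegative solutions in $(0,4)\times B_L$, where $L$ is a large constant of our choice. Such a $v$ is continuous by Theorem~\ref{thm-adj}.

Let $s\in(0,1)$, and let $\varphi\in C_c^\infty(B_1)$ be nonnegative with integral one. Let $u$ solve $\cP u=0$ with $u(s,\cdot)=\varphi$. By (a), there are $\varepsilon>0$ and $L>3$, independent of $s$ and $\varphi$, such that $u\ge3\varepsilon$ in $(3/2,4)\times B_2$ and $u\le\varepsilon$ for $\abs x\ge L-1$, $s<t<4$.

Choose a smooth convex $\Psi$ that vanishes on $(-\infty,\varepsilon]$ and satisfies $\tau-2\varepsilon\le\Psi(\tau)\le\tau$ for $\tau\ge0$. Then $\Psi(u)\in W^{1,2}_\infty$ has compact support in $B_L$ at each time, and $\cP\Psi(u)\le0$. Therefore $\frac{d}{dt}\int v\,\Psi(u)\,dx=\int v\,\cP\Psi(u)\,dx\le0$, and
\[
\varepsilon\int_{B_2}v(t,x)\,dx\le\int v(s,y)\varphi(y)\,dy,\qquad3/2<t<4.
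\]
We let $\varphi$ concentrate at a point of $B_1$ and integrate in $t$. This gives $\norm v_{L^1((3/2,4)\times B_2)}\lesssim\inf_{(0,1)\times B_1}v$. By Theorem~\ref{thm-adj}, the left-hand side controls the supremum of $v$ over $(2,3)\times B_1$. \qed

\subsection{Examples}\label{sec:ex}
Integrating by parts in $x$ and in $t$ in \eqref{moduli}, we see that $\sigma_a\lesssim\omega$ as soon as
\begin{equation}\label{timeint}
\Bigl\lVert D\int_Ja(t,\cdot)\,dt\Bigr\rVert_{L^\infty(\bR^n)}\lesssim r\,\omega(r)\quad\text{for all intervals $J$ with }\ \abs J\le r^2\le1.
\end{equation}

\begin{example}
Let $J_k=(4^{-k},2\cdot4^{-k})$ and
\[
a(t,x)=2+\sum_{k\ge1}1_{J_k}(t)\,\sin(k^44^kt)\,\sin(2^kx^1).
\]
The mean oscillation of $a$ in $x$ over $J_k\times B_{2^{-k}}$ is bounded below, so $a\notin\mathsf{VMO_x}$. With $\rho_k=k^{-2}2^{-k}$, the left-hand side of \eqref{timeint} is at most
\[
2\sum_k2^k\min(r^2,\rho_k^2)=2r\sum_kk^{-2}\min(r/\rho_k,\rho_k/r)\lesssim r\,(4+\abs{\log r})^{-2}.
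\]
Thus all our theorems apply to $A^{ij}=a\delta^{ij}$, with $\omega(r)=(4+\abs{\log r})^{-2}$ on $(0,1]$.
\end{example}

\begin{example}
This example is suggested by the averaging along irregular curves that Catellier and Gubinelli \cite{CG} used for ordinary differential equations. Let $d\ge\max(n,3)$. The Hilbert curve in $[0,1]^d$ maps each interval $J=[m2^{-dl},(m+1)2^{-dl}]\subset[0,1]$ onto a cube of side $2^{-l}$, and it carries Lebesgue measure to Lebesgue measure. Extend it to an even $2$-periodic curve, and let $z(t)\in\bR^n$ consist of its first $n$ coordinates.

Take any measurable $\bA_0(x)$ satisfying \eqref{LH}, and put $\bA(t,x)=\bA_0(x+z(t))$. For $J$ as above, $\fint_J\bA(t,x)\,dt$ is the mean of $\bA_0$ over a translate by $x$ of a cube of side $2^{-l}$. Hence
\[
\Bigl\lVert D\int_J\bA(t,\cdot)\,dt\Bigr\rVert_{L^\infty}\lesssim2^l\abs J=\abs J^{1-1/d}.
\]
Up to a null set, any interval of length at most one is a union of such intervals and their integer translates, with at most $2^{d+1}$ of each generation. So the last bound holds for all intervals of length at most one, and \eqref{timeint} holds with $\omega(r)=r^{1-2/d}$. Consequently $\bA$ satisfies \eqref{Hnd}, although each $\bA(t,\cdot)$ is a translate of the arbitrary measurable field $\bA_0$.
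\end{example}

\end{document}
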